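\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\diverge}{div}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}

\title[A Short Proof of Partial Regularity]{A short proof of partial regularity for Lipschitz stationary solutions to the minimal surface system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that a Lipschitz stationary solution to the minimal surface system in $n$ variables is smooth outside a closed set of Hausdorff dimension at most $n-4$. The only elliptic theory quoted is the classical theory of a single linear equation. The proof uses no varifolds, viscosity solutions, density functions, or induction on the dimension.
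\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega \subset \R^n$ be open, let $u : \Omega \to \R^m$ be Lipschitz, and put $F(x) := (x,u(x))$. The graph of $u$ carries the metric $g := I + Du^TDu$ and has area $\int_\Omega \sqrt{g}\,dx$, where $\sqrt g := \sqrt{\det g}$. Under the flow of an ambient vector field $X$, this area changes at the rate
$$
    \int_\Omega \sqrt g\, g^{ij}\, \partial_j F \cdot \partial_i (X \circ F)\, dx .
$$
We call $u$ \emph{stationary} if the rate is zero for all smooth $X$ with compact support in $\Omega \times \R^m$. Taking $X(x,z) = \varphi(x)e_\beta$ near the graph shows that a stationary map satisfies, in the weak sense, the \emph{minimal surface system}
\begin{equation}\label{MSS}
    \diverge (a \nabla F^\beta) = 0 \quad \text{for } \beta = 1,\ldots,n+m, \qquad a := \sqrt g\, g^{-1}.
\end{equation}

In this paper, we reprove the main theorem on stationary solutions in Dimler's paper \cite[Theorem 3.7]{D1}: for every $n$, $m$, and Lipschitz constant, the singular set has Hausdorff dimension at most $n-4$. This is Theorem \ref{main} below. The results of \cite{D1} on other classes of solutions are not treated here.

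We first recall the background. Lawson and Osserman \cite{LO} found a singular Lipschitz stationary solution with $n=4$. By the work of Barbosa \cite{Ba} and Fischer-Colbrie \cite{Fi}, there is none with $n \le 3$. The proof in \cite{D1} reduces to that case by Federer's dimension reduction. Besides \cite{Fi}, it quotes Savin's $\epsilon$-regularity theorem for viscosity solutions \cite{Sa}, the existence and splitting of minimal tangent cones \cite[Chapter 11]{GM}, and a density theorem for Hausdorff content. In \cite{D2}, Dimler attributes the bound $n-4$ originally to work of Duggan from 1986, which uses geometric measure theory and which we have not consulted. The paper \cite{D2} also applies scalar elliptic theory to the components of viscosity solutions, for which it obtains the weaker bound $n-\epsilon$.

Our proof quotes none of these results. We read \eqref{MSS} as one linear scalar equation, solved by the components of $u$ \emph{and by all affine functions}. This makes $\epsilon$-regularity elementary. The general plan of blowing up and classifying cones is the classical one, but three shortcuts remove most of its machinery.
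\begin{enumerate}
    \item Rademacher's theorem and $\epsilon$-regularity show that gradients converge almost everywhere when solutions converge uniformly. This replaces varifold compactness.
    \item The finiteness of one integral replaces the density function. Blow-ups satisfy Euler's identity about each limit of suitable singular points, and subtracting two such identities gives a direction of symmetry. No splitting theorem is needed, since the cross-section of a cone only has to inherit the linear equation.
    \item One covering argument bounds the dimension of every singular set by the largest number of symmetries of a nonlinear cone. Applied to the most symmetric cone itself, it gives the smoothness needed to classify that cone. This replaces the iterated blow-up.
\end{enumerate}

The techniques within the steps are borrowed. Lemma \ref{eps} is De Giorgi's excess decay argument; see De Rosa and Tione \cite{DT} for a version for Lipschitz graphs and anisotropic area. Lemma \ref{radial} is the computation behind the monotonicity formula, with the remainder written as in Hardt and Simon \cite{HS}. Proposition \ref{dim} is a pared-down form of Almgren's stratification argument \cite[Section 3.4]{Si}. Proposition \ref{rigid} is essentially the smooth case of a theorem of Han, Nadirashvili, and Yuan \cite{HNY}, who build on ideas of Alexandrov and note the application to minimal cones. We prove it by a shortened form of their argument.

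\section{Preliminaries}

In this section, we fix notation, list the facts we quote, and prove the regularity and convergence results used later.

\subsection{Notion of Solution}
Fix $n$, $m$, and $L$. A \emph{solution} is an $L$-Lipschitz map $u$ from an open set $\Omega \subset \R^n$ to $\R^m$ that satisfies \eqref{MSS} weakly. By approximation, compactly supported Lipschitz test functions are allowed. The \emph{singular set} $\Sigma_u$ is the complement in $\Omega$ of the largest open set on which $u$ is smooth, so it is closed in $\Omega$. Solutions are preserved by rotations of $\R^n$ and by the rescalings
$$
    u_{x,r}(y) := r^{-1}\big(u(x+ry) - u(x)\big).
$$
We write $B_r := B_r(0)$, and $C$ denotes constants depending only on $n$, $m$, and $L$.

The symmetric matrix $a = a(Du)$ is a smooth function of $Du$, with eigenvalues in $[C^{-1},C]$. The first $n$ equations of \eqref{MSS} say that $\partial_i a^{ij} = 0$. Hence, for every affine map $\ell$, the components of $u - \ell$ solve
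\begin{equation}\label{lin}
    \diverge (a\nabla w) = 0 .
\end{equation}
Testing with $\eta^2 w$ for a cutoff function $\eta$ gives the Caccioppoli inequality
\begin{equation}\label{cacc}
    \int_{B_{r/2}(x)} |Du - D\ell|^2 \le \frac{C}{r^2}\int_{B_r(x)} |u-\ell|^2 \quad \text{whenever } B_r(x) \subset \Omega .
\end{equation}

\subsection{Linear Theory}
We use the theorems of Rademacher, Arzel\`a--Ascoli, and Rellich, the interior derivative estimates for harmonic functions, and the following three textbook facts.
\begin{itemize}
    \item[(A)] (Campanato; \cite[Chapter 5]{GM}.) If $f \in L^2(B_2)$ and $\min_c \int_{B_r(x)} |f-c|^2 \le K^2r^{n+1}$ for all $x \in B_1$ and $r \le \frac12$, then $[f]_{C^{0,1/2}(B_{1/2})} \le CK$.
    \item[(B)] (Schauder; \cite[Theorems 6.13 and 6.17]{GT}.) Let $B$ be a ball, let $l \geq 0$, and let $a \in C^{l,1/2}(\overline B)$ be positive definite. Then $a^{ij}\partial_{ij}h = 0$ has a solution $h \in C^{l+2,1/2}_{\rm loc}(B) \cap C(\overline B)$ with any given continuous boundary values.
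    \item[(C)] (Hopf; \cite[Theorem 3.5]{GT}.) Let $h \in C^2$ satisfy $|a^{ij}\partial_{ij}h| \le b|\nabla h|$ on a connected open set, where $a$ is continuous and positive definite and $b$ is locally bounded. If $h$ attains its maximum or minimum, then it is constant.
\end{itemize}

\subsection{Regularity and Convergence Results}

\begin{lem}[$\epsilon$-Regularity]\label{eps}
    There is an $\epsilon = \epsilon(n,m,L) > 0$ with the following property. If $u$ is a solution on $B_2$ and $|u - \ell| \le \epsilon$ for some affine map $\ell$, then $u$ is smooth in $B_{1/2}$ and $[Du]_{C^{0,1/2}(B_{1/2})} \le C$.
\end{lem}
\begin{proof}
    Set $E_u(x,r) := \min_\ell r^{-n-2}\int_{B_r(x)} |u-\ell|^2$, the minimum being over affine maps. We claim that there are $\theta, \epsilon_0 \in (0,\frac14)$, depending only on $n$, $m$, and $L$, such that
    \begin{equation}\label{decay}
        E_u(x,r) \le \epsilon_0 \quad \Longrightarrow \quad E_u(x,\theta r) \le \theta E_u(x,r).
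    \end{equation}
    Suppose that, for a given $\theta$, no $\epsilon_0$ works. After rescaling, we have solutions $u_k$ on $B_1$ and affine maps $\ell_k$ with
    $$
        0 < \epsilon_k := \|u_k - \ell_k\|_{L^2(B_1)} \to 0, \qquad E_{u_k}(0,\theta) > \theta\epsilon_k^2 .
    $$
    By \eqref{cacc}, the maps $w_k := (u_k - \ell_k)/\epsilon_k$ are bounded in $W^{1,2}(B_{1/2})$. A subsequence converges to some $w$, weakly in $W^{1,2}(B_{1/2})$ and strongly in $L^2(B_{1/2})$. The $Du_k$ are uniformly bounded and $Du_k - D\ell_k = \epsilon_k Dw_k \to 0$ in $L^2(B_{1/2})$. So, along a further subsequence, $Du_k$ tends in $L^2(B_{1/2})$ to a constant matrix $A$, and $a(Du_k)$ tends to $a(A)$. Passing to the limit in \eqref{lin}, the components of $w$ solve the constant coefficient equation $\diverge(a(A)\nabla w) = 0$. Since $\|w\|_{L^2} \le 1$, we get $|D^2w| \le C$ in $B_{1/4}$. If $P$ is the first order Taylor polynomial of $w$ at $0$, then
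    $$
        \theta \le \lim_{k \to \infty} \theta^{-n-2}\int_{B_\theta} |w_k - P|^2 = \theta^{-n-2}\int_{B_\theta}|w-P|^2 \le C\theta^2,
    $$
    with $C$ independent of $\theta$. This is false for small $\theta$, which proves \eqref{decay}.

    If $\epsilon$ is small, then $E_u(x,1) \le \epsilon_0$ for all $x \in B_1$. Iterating \eqref{decay} gives $E_u(x,r) \le Cr$ for $r \le 1$, and the H\"older estimate follows from \eqref{cacc} and (A).

    For smoothness, suppose $u \in C^{l+1,1/2}_{\rm loc}(B_{1/2})$ for some $l \ge 0$. On a ball $B \subset\subset B_{1/2}$, let $h$ be given by (B), with $a = a(Du)$ and boundary values $u^\beta$. Because $\partial_i a^{ij} = 0$,
    $$
        \int a^{ij}\,\partial_j h\,\partial_i\varphi = \int a^{ij}\,\partial_i(\varphi\,\partial_j h) - \int \varphi\, a^{ij}\partial_{ij}h = 0 \quad \text{for } \varphi \in C_c^\infty(B).
    $$
    Thus $h - u^\beta$ solves \eqref{lin} and vanishes on $\partial B$. Testing with $(\pm(h-u^\beta) - t)_+$ for $t>0$ shows that $h = u^\beta$. Hence $u \in C^{l+2,1/2}_{\rm loc}(B_{1/2})$, and we conclude by induction on $l$.
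\end{proof}

\begin{lem}[Compactness]\label{compact}
    Let $u_k$ be solutions on $B_k$ with $u_k(0) = 0$. Along a subsequence, $u_k$ converges locally uniformly to a solution $v$ on $\R^n$, and $Du_k \to Dv$ almost everywhere. Along this subsequence, if points $x_k \in \Sigma_{u_k}$ accumulate at $x$, then $v$ is not differentiable at $x$.
\end{lem}
\begin{proof}
    A subsequence converges locally uniformly to an $L$-Lipschitz map $v$. Suppose $v$ is differentiable at $x$, and choose $r$ so that $v_{x,r}$ is within $\epsilon/2$ of a linear map on $B_2$. For large $k$, Lemma \ref{eps} applies to $(u_k)_{x,r}$. So $u_k$ is smooth in $B_{r/2}(x)$, which gives the last assertion. Moreover, the $Du_k$ are bounded and equicontinuous on this ball, so they converge there to $Dv$. By Rademacher's theorem, $Du_k \to Dv$ almost everywhere, and \eqref{MSS} passes to the limit by dominated convergence.
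\end{proof}

\section{Partial Regularity for Stationary Solutions}

\subsection{Blow-up at Singular Points}
The failure of $u$ to be homogeneous about a point $x$ is measured by
$$
    W_u(x,r) := \int_{B_r(x)} \frac{|u(y) - u(x) - Du(y)(y-x)|^2}{|y-x|^{n+2}}\, dy .
$$
This quantity is scale invariant: $W_{u_{x,t}}(y,r) = W_u(x+ty,tr)$.

\begin{lem}[Radial Estimate]\label{radial}
    If $u$ is a solution on $\Omega$ and $x \in \Omega$, then $W_u(x,r) \to 0$ as $r \to 0$.
\end{lem}
\begin{proof}
    Assume $x = 0$ and $u(0) = 0$. It suffices to show that the integrand is integrable near $0$. At points of differentiability, split $F = F^\top + F^\perp$ into its parts tangent and normal to the graph. Then
    $$
        g^{ij}\,\partial_iF\cdot\partial_jF = n, \qquad g^{ij}(F\cdot\partial_iF)(F\cdot\partial_jF) = |F^\top|^2 .
    $$
    Let $\eta \in C_c^\infty(\Omega)$ be nonnegative and equal to $1$ near $0$, and let $\rho := (|F|^2+t^2)^{1/2}$ with $t>0$. Testing \eqref{MSS} with $\eta\rho^{-n}F^\beta$ and summing over $\beta$ gives
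    $$
        n\int \eta\, \frac{|F^\perp|^2 + t^2}{\rho^{n+2}}\sqrt g\, dy = -\int \rho^{-n}a^{ij}(F\cdot\partial_jF)\,\partial_i\eta\, dy .
    $$
    The right side is bounded independently of $t$, since $\rho \ge |y|$ and $\nabla \eta$ vanishes near $0$. We have $\sqrt g \ge 1$ and $|F(y)| \le C|y|$, so letting $t \to 0$ shows that $|F^\perp|^2|y|^{-n-2}$ is integrable near $0$. Finally, the linear map $(\xi,z) \mapsto z - Du(y)\xi$ annihilates the tangent plane and sends $F(y)$ to $u(y) - Du(y)y$. Hence $|u(y) - Du(y)y| \le C|F^\perp(y)|$.
\end{proof}

\begin{defn}[Cone and Spine]
    A cone is a solution $v$ on $\R^n$ such that $v(ty) = tv(y)$ for all $y$ and all $t>0$. Its spine is the linear subspace
    $$
        V_v := \{z \in \R^n : y \mapsto Dv(y)z \text{ is constant almost everywhere}\}.
    $$
\end{defn}

For $z \in V_v$, the difference $v(y+z) - v(y)$ does not depend on $y$. Thus $\Sigma_v$ is invariant under translations along $V_v$, as well as under dilations.

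\begin{lem}[Blow-up]\label{bup}
    Let $u_k$ be solutions on $B_{2k}$ with $u_k(0) = 0$. Let $S_k \subset \Sigma_{u_k} \cap \overline{B_1}$ be sets containing $0$ such that $W_{u_k}(x,k) \le 1/k$ for all $x \in S_k$. Then there is a nonlinear cone $v$ such that, along a subsequence, $u_k \to v$ as in Lemma \ref{compact} and each neighborhood of $V_v \cap \overline{B_1}$ contains $S_k$ for large $k$.
\end{lem}
\begin{proof}
    Take the subsequence and the limit $v$ from Lemma \ref{compact}. If points $x_k \in S_k$ accumulate at $x$, then Fatou's lemma gives $W_v(x,r) = 0$ for all $r$. That is,
    \begin{equation}\label{euler}
        v(y) - v(x) = Dv(y)(y-x) \quad \text{for almost every } y .
    \end{equation}
    The choice $x_k = 0$ gives $v(y) = Dv(y)y$, so $v(y)/|y|$ has zero radial derivative and $v$ is a cone. It is nonlinear because it is not differentiable at $0$. Subtracting \eqref{euler} from $v(y) = Dv(y)y$ leaves $Dv(y)x = v(x)$. Hence every accumulation point $x$ lies in $V_v \cap \overline{B_1}$, and the lemma follows from the compactness of $\overline{B_1}$.
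\end{proof}

\begin{prop}[Dimension Estimate]\label{dim}
    Let $s>0$, and suppose that $\dim V_v < s$ for every nonlinear cone $v$. Then $\mathcal H^s(\Sigma_u) = 0$ for every solution $u$.
\end{prop}
\begin{proof}
    For a solution $u$ on $\Omega$, an integer $k \geq 1$, and $r>0$, set
    $$
        T_u(k,r) := \{x \in \Sigma_u : B_{2kr}(x) \subset \Omega \text{ and } W_u(x,kr) \le 1/k\}.
    $$
    For fixed $k$, these sets increase to $\Sigma_u$ as $r \downarrow 0$, by Lemma \ref{radial}. We claim that there is a $k$ such that, for all $u$ and $r$, every $S \subset T_u(k,r)$ with $\diam S \le r$ is covered by finitely many balls whose diameters $r_i$ satisfy
    $$
        \sum_i r_i^s \le \tfrac12 r^s .
    $$
    If not, there is a counterexample $(u_k,S_k)$ for each $k$. After rescaling about a point of $S_k$, we may assume $r = 1$, $0 \in S_k$, and $u_k(0)=0$. Let $v$ be the cone from Lemma \ref{bup}. The disk $V_v \cap \overline{B_1}$ has dimension less than $s$, so it is covered by finitely many open balls with $\sum r_i^s \le \frac12$. These balls cover some $S_k$, a contradiction.

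    Fix this $k$, and let $S$ be as in the claim. Since $r_i < r$, the part of $S$ in the $i$th ball is a subset of $T_u(k,r_i)$ of diameter at most $r_i$, so the claim applies to it in turn. After $N$ rounds, $S$ is covered by balls for which the sum of the $s$th powers of the diameters is at most $2^{-N}r^s$. Thus $\mathcal H^s(S) = 0$. Since $\Sigma_u$ is a countable union of such sets $S$, we are done.
\end{proof}

\subsection{Rigidity of Cones}
The number four comes from the next proposition.

\begin{prop}[Rigidity]\label{rigid}
    If a cone $v$ is smooth outside $V_v$ and $\dim V_v \ge n-3$, then $v$ is linear.
\end{prop}
\begin{proof}
    Let $d := n - \dim V_v$. The case $d=0$ is trivial. Otherwise, rotate so that $V_v = \{x^1 = \cdots = x^d = 0\}$. Each component of $v$ is then the sum of a linear function and a one-homogeneous function $f(x^1,\ldots,x^d)$, and $a$ depends only on these $d$ variables. Replace $a$ by its upper left $d \times d$ block, which is positive definite. By \eqref{MSS} and \eqref{lin},
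    $$
        \partial_i a^{ij} = 0 \quad \text{and} \quad \partial_i(a^{ij}\partial_jf) = 0 \quad \text{weakly in } \R^d.
    $$
    We must show that $f$ is linear. If $d = 1$, then $a^{11}$ and $a^{11}f'$ are constant, so this is clear.

    Let $d \in \{2,3\}$. Away from the origin $f$ and $a$ are smooth, $a^{ij}\partial_{ij}f = 0$, and $D^2f(x)x = 0$ by homogeneity. We will twice use that, for a symmetric matrix $M$,
    \begin{equation}\label{semi}
        M \text{ semidefinite and } a^{ij}M_{ij} = 0 \quad \Longrightarrow \quad M = 0 .
    \end{equation}
    Fix a unit vector $e$ and set $h := \partial_e f$. For $x \notin \R e$, the linear map
    $$
        M \mapsto \big(Mx,\ Me,\ a^{ij}(x)M_{ij}\big)
    $$
    is injective on symmetric matrices. Indeed, a matrix in its kernel has rank at most $d-2 \le 1$, so it is semidefinite and \eqref{semi} applies. The map depends continuously on $x$ and sends $D^2f(x)$ to $(0,\nabla h(x),0)$. Hence $|D^2f| \le b|\nabla h|$, with $b$ locally bounded on $\R^d \setminus \R e$. Differentiating the equation for $f$ now gives
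    \begin{equation}\label{hopf}
        |a^{ij}\partial_{ij}h| = |(\partial_e a^{ij})\,\partial_{ij}f| \le b\,|\partial_e a|\,|\nabla h| \quad \text{in } \R^d\setminus\R e .
    \end{equation}

    Being zero-homogeneous, $h$ attains its maximum and minimum on $\R^d\setminus\{0\}$. We claim that $h(e)$ is one of these two values. If either is attained off the line $\R e$, then \eqref{hopf} and (C) show that $h$ equals that value on a component of $\R^d \setminus \R e$, and $e$ lies in the closure of that component. Otherwise the two values are distinct and belong to $\{h(e),h(-e)\}$, and the claim again holds.

    It follows that $D^2h(e)$ is semidefinite. But $D^2f$ is homogeneous of degree $-1$, so
    $$
        D^2h(e) = \frac{d}{dt}\Big|_{t=1} D^2f(te) = -D^2f(e).
    $$
    By \eqref{semi}, $D^2f(e) = 0$. Since $e$ was arbitrary and $\R^d\setminus\{0\}$ is connected, $f$ is linear.
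\end{proof}

\subsection{The Main Theorem}
It remains to combine the two propositions.

\begin{thm}[Partial Regularity]\label{main}
    Let $\Omega \subset \R^n$ be open and let $u : \Omega \to \R^m$ be Lipschitz and stationary. Then $u$ is smooth outside a relatively closed set of Hausdorff dimension at most $n-4$. This set is empty when $n \le 3$.
\end{thm}
\begin{proof}
    Let $L$ be the Lipschitz constant of $u$, and suppose that $u$ has a singular point $x$. If $r_k \to 0$ fast enough, then by Lemma \ref{radial} we may apply Lemma \ref{bup} to $u_{x,r_k}$ with $S_k = \{0\}$. So nonlinear cones exist. Among all of them, choose $v$ for which $p := \dim V_v$ is largest. By Proposition \ref{dim}, the singular set of every solution has Hausdorff dimension at most $p$.

    This holds in particular for $v$. If $v$ had a singular point $y \notin V_v$, then $\Sigma_v$ would contain the set $\{ty+z : t>0,\ z \in V_v\}$, which has dimension $p+1$. Therefore $v$ is smooth outside $V_v$. Since $v$ is nonlinear, Proposition \ref{rigid} gives $p \le n-4$. Thus $n \ge 4$, and $\Sigma_u$ has dimension at most $n-4$.
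\end{proof}

\begin{rmk}
    The bound is attained for every $n \ge 4$ by the Lawson--Osserman cone $\R^4 \to \R^3$ of \cite[Theorem 7.1]{LO}, extended to be constant in the other $n-4$ variables.
\end{rmk}

\begin{rmk}
    We also recover \cite[Proposition 3.6]{D1}: singular points are isolated when $n=4$. Suppose singular points $x_k \ne x$ converge to $x \in \Omega$, and put $r_k := |x_k - x|$. After passing to a subsequence, Lemma \ref{bup} with $S_k = \{0\}$ shows that $u_{x,r_k}$ converges to a cone. By Lemma \ref{compact}, this cone is singular at a point of the unit sphere, hence along a ray. This contradicts the dimension bound.
\end{rmk}

\end{document}
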